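\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{{\rm cf}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\UB}{{\rm UB}}
\newcommand{\ADS}{{\rm ADS}}

\usepackage{hyperref}

\begin{document}

\title{A short proof that Usuba's principle $\UB_\lambda$ can fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the theorem of Golshani and Shelah on the failure of $\UB_\lambda$ at singular strong limit cardinals. The proof also removes the assumption that $\cf(\lambda)$ is not J\'onsson from their characterization of $\UB_\lambda$, and shows that $\UB_\lambda$ is equivalent to $\ADS_\lambda$ at these cardinals.
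\end{abstract}

\maketitle

\section{Introduction}

Usuba \cite{usuba} isolated the principle $\UB_\lambda$, derived it from Shelah's principle $\ADS_\lambda$,\footnote{Both principles are defined in Section \ref{prelim}.} and raised the following problem.

\begin{question}[{\cite[Question 2.11]{usuba}}]
Can there consistently be a singular cardinal $\lambda$ at which $\UB_\lambda$ is false?
\end{question}

Golshani and Shelah \cite{gs} showed that there can. For singular strong limit $\lambda$, they derived $\neg\UB_\lambda$ from each of five conditions, the first being Chang's conjecture for $\aleph_\omega$. They also showed that the fifth is equivalent to $\neg\UB_\lambda$ when $\cf(\lambda)$ is not J\'onsson. The main work in their proof \cite[Lemma 2.8 and Claim 3.6]{gs} is an amalgamation criterion for submodels of a specially built Skolemized structure, followed by a coding of terms and parameters along a club of $\lambda^+$.

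We replace this part by one closure argument, Lemma \ref{key}, which works directly with the function witnessing $\UB_\lambda$. It needs no auxiliary structure, Skolem functions, terms or club. In the converse direction we pass through $\ADS_\lambda$, so J\'onsson algebras are not needed either. This gives their whole theorem without the J\'onsson hypothesis, together with the implication from $\UB_\lambda$ to $\ADS_\lambda$ for singular strong limit $\lambda$, which we have not seen stated before.

The idea of using the strong limit assumption to code, by ordinals below $\lambda$, how an ordinal $\xi<\lambda^+$ acts on bounded parts of $\lambda$ is due to Golshani and Shelah. Claims \ref{easy} and \ref{fodor} are their arguments, slightly shortened, and Claim \ref{adsub} is Usuba's result, which we reprove for completeness. Coding a set by its initial segments is the classical construction of almost disjoint families, going back to Sierpi\'nski and Tarski. Claim \ref{ads} uses standard methods from the theory of transversals and almost free families, for which see \cite{incompact}.

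Section \ref{prelim} contains the definitions and the lemma, and Section \ref{main} the proof of the theorem.

\section{Some preliminaries}
\label{prelim}

We begin with the three principles involved.

\begin{definition}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item $\UB_\lambda$ says that for some $f:[\lambda^+]^{<\omega}\to\lambda^+$, any two $f$-closed sets $x,y\subseteq\lambda^+$ such that $x\cap\lambda=y\cap\lambda$ is unbounded in $\lambda$ are comparable under inclusion.
\item $\ADS_\lambda$ (\cite{proper}) says that there are unbounded sets $B_\xi\subseteq\lambda$, for $\xi<\lambda^+$, such that for each $\zeta<\lambda^+$ some $g_\zeta:\zeta\to\lambda$ makes the sets $B_\xi\setminus g_\zeta(\xi)$, $\xi<\zeta$, pairwise disjoint.
\item For infinite cardinals $\mu<\lambda$ and $\nu$, the principle $(\lambda^+,\lambda)\twoheadrightarrow_{\leq\nu}(\mu^+,\mu)$ says that every structure of size $\lambda^+$, with at most $\nu$ symbols and a distinguished predicate of size $\lambda$, has an elementary substructure of size $\mu^+$ in which the predicate has size $\mu$. The subscript is omitted when $\nu=\aleph_0$.
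\end{enumerate}
\end{definition}

\begin{notation}
We write $\cl(a,M)$ for the closure of $a$ under the functions and constants of a structure $M$, and $\cl(a,f)$ for its closure under a function $f$.

From now on $\lambda$ is a singular strong limit cardinal and $\kappa=\cf(\lambda)$. Fix an increasing sequence $\langle\lambda_i:i<\kappa\rangle$ of infinite cardinals, cofinal in $\lambda$, with $2^{\lambda_i}\leq\lambda_{i+1}$. Fix also injections $c_i:\mathcal P(\lambda_i)\to[\lambda_i,\lambda_{i+1})$. For $X\subseteq\lambda$ put
\[
X^*=\{c_i(X\cap\lambda_i):i<\kappa\}.
\]
This is a cofinal subset of $\lambda$ of size $\kappa$, and each of its elements determines the corresponding $i$ and $X\cap\lambda_i$.
\end{notation}

\begin{definition}
A sequence $\langle A_\xi:\xi<\lambda^+\rangle$ of cofinal subsets of $\lambda$, each of size $\kappa$, is \emph{sparse} if for every $\zeta<\lambda^+$ there is $t:\zeta\to\lambda$ such that $t(\xi)\in A_\xi$ for all $\xi<\zeta$, and every fibre of $t$ has size at most $\kappa$. We call $t$ a \emph{selector} for $\zeta$. Note that $|t^{-1}[A]|\leq\kappa$ whenever $|A|\leq\kappa$.
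\end{definition}

\begin{lemma}
\label{key}
If $\UB_\lambda$ holds, then there is a sparse sequence.
\end{lemma}

\begin{proof}
Let $f$ witness $\UB_\lambda$. Enumerate $[\lambda]^{<\omega}\times\lambda$ as $\langle(s_\alpha,\gamma_\alpha):\alpha<\lambda\rangle$, and for $\xi<\lambda^+$ let
\[
X_\xi=\{\alpha<\lambda:\gamma_\alpha\in\cl(s_\alpha\cup\{\xi\},f)\}.
\]
We show that $\langle X_\xi^*:\xi<\lambda^+\rangle$ is sparse. Fix $\zeta<\lambda^+$, and pick $\rho<\lambda^+$ outside the set $\cl(\lambda\cup\zeta,f)$, which has size $\lambda$. For $X\subseteq\lambda$, let $Y(X)$ be the least $f$-closed set $y$ which contains $\rho$ and all the $\lambda_i$, and satisfies
\[
\alpha\in X\ \text{ and }\ s_\alpha\subseteq y\quad\Longrightarrow\quad\gamma_\alpha\in y.
\]
If $X$ is contained in some $X_\xi$, these rules attach only countably many ordinals to each finite set, so $|Y(X)|\leq\kappa$.

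Let $\xi<\zeta$, and compare the $f$-closed sets
\[
y=Y(X_\xi)\qquad\text{and}\qquad x=\cl\big((y\cap\lambda)\cup\{\xi\},f\big).
\]
Each $\gamma\in x\cap\lambda$ lies in $\cl(s\cup\{\xi\},f)$ for some finite $s\subseteq y\cap\lambda$, and so lies in $y$ by the definition of $X_\xi$. Thus $x\cap\lambda=y\cap\lambda$, and this set is unbounded in $\lambda$. As $\rho\in y\setminus x$, the principle $\UB_\lambda$ gives $x\subseteq y$. In particular $\xi\in Y(X_\xi)$.

The closure rules are finitary, so $Y(X_\xi)$ is the increasing union of the sets $Y(X_\xi\cap\lambda_i)$, $i<\kappa$. Choose $i$ with $\xi\in Y(X_\xi\cap\lambda_i)$, and set
\[
t(\xi)=c_i(X_\xi\cap\lambda_i)\in X_\xi^*.
\]
The fibre of $t$ over this value is contained in $Y(X_\xi\cap\lambda_i)$, which has size at most $\kappa$. Hence $t$ is a selector for $\zeta$.
\end{proof}

\section{When $\UB_\lambda$ fails at a singular strong limit cardinal}
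\label{main}

We can now prove \cite[Theorem 3.1]{gs}, with its last assertion strengthened.

\begin{theorem}
\label{thm}
Let $\lambda$ be a singular strong limit cardinal of cofinality $\kappa$. Each of the following conditions implies $\neg\UB_\lambda$.
\begin{enumerate}
\item[(a)] $\lambda=\aleph_\omega$ and $(\lambda^+,\lambda)\twoheadrightarrow(\aleph_1,\aleph_0)$.
\item[(b)] $(\lambda^+,\lambda)\twoheadrightarrow_{\leq\kappa}(\mu^+,\mu)$ for some cardinal $\mu$ with $\kappa\leq\mu<\lambda$.
\item[(c)] For some cardinal $\mu$ with $\kappa\leq\mu<\lambda$, condition {\rm(d)} holds with $\chi=\mu^+$.
\item[(d)] For some regular $\chi$ with $\kappa<\chi<\lambda$, every structure $M$ on $\lambda^+$ with $\kappa$ symbols admits an increasing sequence $\langle\alpha_i:i<\chi\rangle$ in $\lambda^+$ for which
\[
S=\{i<\chi:\cl(\{\alpha_i\},M)\cap\lambda\subseteq\cl(\{\alpha_j:j<i\},M)\}
\]
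is stationary in $\chi$.
\item[(e)] There is no sequence $\langle U_\xi:\xi<\lambda^+\rangle$ of sets of size $\kappa$, with each $U_\xi\cap\lambda$ cofinal in $\lambda$, such that for every $\zeta<\lambda^+$ one can choose pairwise distinct pairs
\[
(\alpha_{\zeta,\xi},\beta_{\zeta,\xi})\in U_\zeta\times(U_\xi\cap\lambda)\qquad(\xi<\zeta).
\]
\end{enumerate}
Moreover, {\rm(e)}, $\neg\UB_\lambda$ and $\neg\ADS_\lambda$ are equivalent, whether or not $\kappa$ is J\'onsson.
\end{theorem}

\begin{remark}
In \cite{gs}, clause (e) is printed with the size requirement on $U_\xi\cap\lambda$ only, but the proof there uses $|U_\xi|=\kappa$, as stated above. This reading is necessary. Otherwise one could put all of $[\lambda,\lambda^+)$ into each $U_\xi$ and take $\alpha_{\zeta,\xi}=\lambda+\xi$, and (e) would never hold.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm}]
We split the argument into claims, starting with a translation of (e).

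\begin{claim}
\label{translate}
Condition {\rm(e)} fails if and only if there is a sparse sequence.
\end{claim}

\begin{proof}
Given a counterexample to (e), let $A_\xi=U_\xi\cap\lambda$. Then $\xi\mapsto\beta_{\zeta,\xi}$ is a selector for $\zeta$, since $\xi\mapsto\alpha_{\zeta,\xi}$ injects each of its fibres into $U_\zeta$. Conversely, given a sparse sequence, let $U_\xi=A_\xi$. For a selector $t$ for $\zeta$, put $\beta_{\zeta,\xi}=t(\xi)$, and let $\xi\mapsto\alpha_{\zeta,\xi}\in A_\zeta$ be one-to-one on each fibre of $t$.
\end{proof}

\begin{claim}
\label{easy}
{\rm(a)} $\Rightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)} $\Rightarrow$ {\rm(d)}.
\end{claim}

\begin{proof}
Only the middle implication needs an argument. Given $M$, take $N\prec M$ with $|N|=\mu^+$ and $|N\cap\lambda|=\mu$, and let $\langle\alpha_i:i<\mu^+\rangle$ be an increasing sequence in $N$. The sets $\cl(\{\alpha_j:j<i\},M)\cap\lambda$ increase with $i$ and lie in $N\cap\lambda$, so they are eventually constant. Hence $S$ contains a final segment of $\mu^+$.
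\end{proof}

\begin{claim}
\label{fodor}
{\rm(d)} $\Rightarrow$ {\rm(e)}.
\end{claim}

\begin{proof}
Suppose $\langle A_\xi:\xi<\lambda^+\rangle$ is sparse. Apply (d) to $M=(\lambda^+,F_\varepsilon)_{\varepsilon<\kappa}$, where the $F_\varepsilon$ are unary functions with $A_\xi=\{F_\varepsilon(\xi):\varepsilon<\kappa\}$. Let $t$ be a selector for an ordinal above all the $\alpha_i$. Since the functions are unary, for each $i\in S$ there is $j<i$ with $t(\alpha_i)\in\cl(\{\alpha_j\},M)$. By Fodor's lemma, one $j$ serves for $\chi$ many $i$. This is impossible, because $t^{-1}[\cl(\{\alpha_j\},M)]$ has size at most $\kappa$.
\end{proof}

By Lemma \ref{key} and Claim \ref{translate}, (e) implies $\neg\UB_\lambda$. This proves the first assertion of the theorem. The next two claims give the equivalences.

\begin{claim}
\label{ads}
If there is a sparse sequence, then $\ADS_\lambda$ holds.
\end{claim}

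\begin{proof}
Let $\langle A_\xi:\xi<\lambda^+\rangle$ be sparse. No set $A$ occurs $\kappa^+$ times in it, since a selector for a large enough $\zeta$ would then have $|t^{-1}[A]|>\kappa$. Passing to a subsequence, which is again sparse, we may assume that the $A_\xi$ are distinct. We show that the sets $A_\xi^*$ witness $\ADS_\lambda$.

Fix $\zeta<\lambda^+$ and a selector $t$ for it. Join distinct $\xi,\eta<\zeta$ by an edge if $t(\xi)\in A_\eta$ and $t(\eta)\in A_\xi$. The neighbours of $\xi$ lie in $t^{-1}[A_\xi]$, so every connected component has size at most $\kappa$. Well-order each component in type at most $\kappa$. As $\kappa$ is regular, we can choose $i(\xi)<\kappa$ so large that $t(\xi)<\lambda_{i(\xi)}$ and
\[
A_\xi\cap\lambda_{i(\xi)}\neq A_\eta\cap\lambda_{i(\xi)}\quad\text{for all $\eta$ preceding $\xi$ in its component.}
\]
Suppose that $\xi\neq\eta$ and that $A_\xi^*\setminus\lambda_{i(\xi)}$ meets $A_\eta^*\setminus\lambda_{i(\eta)}$. Then $A_\xi\cap\lambda_i=A_\eta\cap\lambda_i$ for some $i\geq\max\{i(\xi),i(\eta)\}$. This set contains $t(\xi)$ and $t(\eta)$, so $\xi$ and $\eta$ are joined. One of them, say $\eta$, therefore precedes the other, contrary to the choice of $i(\xi)$. Thus $g_\zeta(\xi)=\lambda_{i(\xi)}$ works.
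\end{proof}

\begin{claim}[Usuba]
\label{adsub}
$\ADS_\lambda$ implies $\UB_\lambda$.
\end{claim}

\begin{proof}
Let the sets $B_\xi$ and the functions $g_\zeta$ witness $\ADS_\lambda$. For $\gamma<\delta<\lambda\leq\zeta<\lambda^+$ put
\begin{align*}
f(\{\gamma,\zeta\})&=\min(B_\zeta\setminus\gamma),\\
f(\{\gamma,\delta,\zeta\})&=\text{the unique $\xi<\zeta$ with $\gamma\in B_\xi\setminus g_\zeta(\xi)$, if there is one,}
\end{align*}
and let all other values of $f$ be $0$. Let $x,y$ be $f$-closed, with $x\cap\lambda=y\cap\lambda$ unbounded in $\lambda$. Suppose that $\xi\in x\setminus y$ and $\zeta\in y\setminus x$. By symmetry we may assume $\lambda\leq\xi<\zeta$. Pick $\beta\in x\cap\lambda$ above $g_\zeta(\xi)$. Then $\gamma=f(\{\beta,\xi\})$ belongs both to $B_\xi\setminus g_\zeta(\xi)$ and to $x\cap\lambda=y\cap\lambda$. For any $\delta\in y\cap\lambda$ above $\gamma$ we get $\xi=f(\{\gamma,\delta,\zeta\})\in y$, a contradiction.
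\end{proof}

Altogether,
\[
\UB_\lambda\ \Longrightarrow\ \neg\text{(e)}\ \Longrightarrow\ \ADS_\lambda\ \Longrightarrow\ \UB_\lambda,
\]
and the proof is complete.
\end{proof}

\begin{remark}
The standing assumption that $\lambda$ is a strong limit enters only through the codes $c_i$, in Lemma \ref{key} and Claim \ref{ads}. In \cite{gs} the implication from $\neg\UB_\lambda$ to (e) is proved without it, using instead that $\kappa$ is not J\'onsson.
\end{remark}

Levinski, Magidor and Shelah \cite{lms} proved from large cardinals that GCH is consistent with $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$; see \cite{eh,hayut} for weaker hypotheses. Clause (a) therefore recovers the answer to Usuba's question.

\begin{corollary}[Golshani--Shelah]
Relative to large cardinals, $\neg\UB_{\aleph_\omega}$ is consistent with {\rm ZFC}.
\end{corollary}

\end{document}
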